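\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The greatest Ricci lower bound and conical metrics]
{The greatest Ricci lower bound, conical Einstein metrics and the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Wang which identifies the
greatest Ricci lower bound $R(X)$ of a Fano manifold as the threshold for
conical K\"ahler-Einstein metrics along smooth pluri-anticanonical divisors.
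Existence and non-existence both follow from one perturbation statement: a
solution of the Monge-Amp\`ere equation whose first eigenvalue exceeds the
Einstein constant survives small $L^p$ changes of the right hand side.
No global bound for an energy functional is used, and no cone angle is deformed.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

By Yau's theorem \cite{Y}, every Fano manifold $X$ carries K\"ahler metrics of
positive Ricci curvature, although it need not carry a K\"ahler-Einstein metric.
One way to relax the Einstein condition is to allow a cone singularity. Let
$n=\dim X$, let $D$ be a smooth (reduced) divisor and let $\gamma\in(0,1)$. A
\emph{conical K\"ahler metric} of angle $2\pi(1-\gamma)$ along $D$ is a closed
positive current with continuous local potentials, which is a smooth K\"ahler
metric on $X\setminus D$ and is uniformly equivalent to
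$$\sum_{j=1}^{n-1}|dz_j|^2+|z_n|^{-2\gamma}|dz_n|^2$$
in coordinates where $D=\{z_n=0\}$. As in \cite{SW}, it is called \emph{smooth}
if it is polyhomogeneous in the sense of Jeffres, Mazzeo and Rubinstein
\cite{JMR}. For $D\in|-mK_X|$ and $\beta\in(0,1]$, the conical
K\"ahler-Einstein equation is
\begin{equation}\label{KE}
\Ric(\omega)=\beta\omega+\gamma[D],\qquad \gamma=\frac{1-\beta}{m}.
\end{equation}
When $\beta=1$ this is the usual K\"ahler-Einstein equation. We absorb the factor
$2\pi$ into $c_1(X)$ and $[D]$, so that locally $[D]=\ddbar\log|z_n|^2$.

A second way is to ask only for an inequality. This leads to an invariant
studied by Tian \cite{T92} and Sz\'ekelyhidi \cite{Sz1}.

\begin{definition}
The greatest Ricci lower bound $R(X)\in(0,1]$ is the supremum of the numbers
$\beta$ such that some smooth K\"ahler metric $\omega\in c_1(X)$ satisfies
$\Ric(\omega)\geq\beta\omega$.
\end{definition}

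Donaldson \cite{Do} conjectured that, for $m=1$, the range of $\beta$ in which
\eqref{KE} can be solved ends at $R(X)$. Sz\'ekelyhidi \cite{Sz2} found
counterexamples, but the prediction is correct when the divisor and its degree
may vary. This is the main theorem of Song and Wang \cite[Theorem 1.1]{SW}; most
of it was also obtained by Li and Sun \cite{LS}.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold.
\begin{enumerate}
\item Suppose that $R(X)<1$ and $\beta\in[R(X),1]$. Then \eqref{KE} has no
conical solution, in particular no smooth conical solution, for any
$m\in\mathbb Z^+$ and any smooth $D\in|-mK_X|$.
\medskip
\item Suppose that $\beta\in(0,R(X))$. Then for every sufficiently large $m$
there is a smooth $D\in|-mK_X|$ for which \eqref{KE} has a smooth conical
solution.
\end{enumerate}
\end{theorem}

The proofs known to us rest on the behavior of an energy functional on the whole
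space of potentials. In \cite{SW,LS}, a solution gives a lower bound for the
functional, the $\alpha$-invariant gives properness for small $\beta$, and
interpolation gives properness in between. Properness is turned into existence
by \cite{Be,JMR}, and the endpoint $\beta=R(X)$ needs Donaldson's openness
theorem \cite{Do}. Later work offers replacements for some of these steps. Yao
\cite{Yao} proves openness from the lower bound of the $K$-energy, two
continuity paths and Berndtsson's uniqueness theorem \cite{Bern}. One can also
pass from existence to properness directly \cite{TZ,DR}, and return by the
variational method \cite{BBEGZ}.

We need none of these results. Our argument stays in a small $C^0$ neighborhood
of the given metric. Write $\lambda_1(\omega)$ for the first nonzero eigenvalue
of $-\Delta$, where $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$.

\begin{proposition}\label{pert}
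Let $\omega\in c_1(X)$ be a smooth or conical K\"ahler metric with
$\lambda_1(\omega)>\beta>0$. Let $\nu_j$ be measures whose densities, with
respect to a smooth volume form, are positive almost everywhere and converge in
$L^p$ to that of $\omega^n$, for some $p>1$. Then for all large $j$ there are
continuous $\omega$-plurisubharmonic functions $\varphi_j$ and constants
$c_j>0$ such that
$$(\omega+\ddbar\varphi_j)^n=c_je^{-\beta\varphi_j}\nu_j,\qquad
\|\varphi_j\|_{L^\infty}\to0 .$$
\end{proposition}

The two parts of Theorem \ref{main} are this proposition applied in opposite
directions. For (1) we start from a conical solution, replace $[D]$ by a nearby
K\"ahler form, and obtain a smooth metric with $\Ric>\beta\omega$. For (2) we
start from a smooth metric with $\Ric>\beta\omega$ and replace the K\"ahler form
$\Ric-\beta\omega$ by a nearby divisor. The main analytic tools are
Ko\l odziej's theorem and H\"ormander's $L^2$-estimate. Regularity theory for
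the Monge-Amp\`ere equation is quoted only to recognize that a bounded solution
already at hand is smooth or smooth conical.

Several ingredients are borrowed. The functional below is Ding's \cite{Di}. The
map which decreases it is a step of the Ricci iteration \cite{Ru,BBEGZ}. The
smoothing of $[D]$ is the one in \cite{CDS,Yao}. The closest earlier work is
\cite{Yao}, where the smoothed equation is solved, for $m=1$, by the global
means mentioned above. The choice of divisors follows Shiffman and Zelditch
\cite{SZ}. Lemma \ref{nohol} is due to Berman \cite{Be} and Song and Wang
\cite{SW}. The link between the eigenvalue $\beta$ and vector fields on a cone
is known \cite{Do,LZ}, and extracting a vector field from equality in an
$L^2$-estimate is an idea we learned from \cite{Bern}. We include proofs of both
facts about vector fields. What we believe to be new is Proposition \ref{pert},
its local proof, and the reduction of Theorem \ref{main} to it.

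\section{The first eigenvalue and conical K\"ahler-Einstein metrics}

\subsection{Notation and quoted results}

Let $\omega_0\in c_1(X)$ be a smooth K\"ahler metric, $V=\int_X\omega_0^n$, and
$\Omega$ a smooth positive volume form. We abbreviate plurisubharmonic to psh,
and understand wedge products in the sense of Bedford and Taylor; see \cite{GZ}
for their basic properties. For a volume form $\nu$ we put
$\Ric(\nu)=-\ddbar\log\nu$. We will use the following three theorems.

\begin{theorem}[Ko\l odziej \cite{K1,K2}]\label{kol}
Let $p>1$. For each probability measure $f\Omega$ with $f\in L^p$ there is a
continuous $\omega_0$-psh function $\psi$, unique up to a constant, with
$(\omega_0+\ddbar\psi)^n=Vf\Omega$. The map $f\mapsto\psi$ is continuous from
$L^p$ to $C^0(X)/\mathbb R$.
\end{theorem}

\begin{theorem}[H\"ormander, Demailly \cite{De}]\label{hor}
Let $Y$ be a manifold admitting a complete K\"ahler metric, and $\nu$ a smooth
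positive volume form on $Y$ with $\theta=\Ric(\nu)>0$. Every $\dbar$-closed
$(0,1)$-form $\alpha$ with $\int_Y|\alpha|_\theta^2\,\nu<\infty$ can be written
$\alpha=\dbar f$ with $\int_Y|f|^2\nu\leq\int_Y|\alpha|^2_\theta\,\nu$.
\end{theorem}

This is the estimate for $(n,1)$-forms with values in $-K_Y$.

\begin{theorem}[Regularity]\label{reg}
Let $\psi$ be a bounded $\omega_0$-psh function and $\beta\in\mathbb R$.
\begin{enumerate}
\item If $(\omega_0+\ddbar\psi)^n=e^{-\beta\psi}\Omega$, then $\psi$ is smooth
\cite[Theorem 1.1]{ST}.
\item Let $s$ define a smooth divisor $D$, let $|s|$ be its norm in a smooth
hermitian metric, and let $\gamma\in(0,1)$. If
$(\omega_0+\ddbar\psi)^n=e^{-\beta\psi}|s|^{-2\gamma}\Omega$, then
$\omega_0+\ddbar\psi$ is a smooth conical metric of angle $2\pi(1-\gamma)$ along
$D$ \cite[Theorems A and B]{GP}, \cite[Theorem 1]{JMR}.
\end{enumerate}
\end{theorem}

From now on $\omega=\omega_0+\ddbar u$ is either a smooth K\"ahler metric, in
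which case $X^\circ=X$, or a conical metric along a smooth $D\in|-mK_X|$, in
which case $X^\circ=X\setminus D$. We set
$$\mu=V^{-1}\omega^n,\qquad \omega_\varphi=\omega+\ddbar\varphi,\qquad
\MA(\varphi)=V^{-1}\omega_\varphi^n .$$
Then $\mu\geq c\,\Omega$ for some $c>0$, and $\mu/\Omega\in L^p$ for some $p>1$.
Let $H^1$ be the space of real $v\in W^{1,2}_{loc}(X^\circ)$ with $v$ and
$|\partial v|_\omega$ in $L^2(\mu)$, and put
$$Q(v,w)=\mathrm{Re}\int_{X^\circ}g^{i\bar j}v_iw_{\bar j}\,\mu,\qquad
Q(v)=Q(v,v).$$
In the coordinates $(z_1,\dots,z_{n-1},|z_n|^{-\gamma}z_n)$ a conical metric is
uniformly equivalent to the Euclidean metric, and $D$ has real codimension two.
Hence $H^1$ is locally the ordinary Sobolev space, the inclusion
$H^1\subset L^2(\mu)$ is compact, and $C_c^\infty(X^\circ)$ is dense in $H^1$.
In particular
$$\lambda_1(\omega)=\min\Big\{Q(v)\ \Big|\ v\in H^1,\ \int_Xv\,\mu=0,\
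\int_Xv^2\mu=1\Big\}$$
is attained. A minimizer solves $\Delta v=-\lambda_1v$ on $X^\circ$ and is smooth
there.

\subsection{Local minima of the Ding functional}

For bounded $\omega$-psh functions, and a measure $\nu$, define
$$E(\varphi)=\frac{1}{(n+1)V}\sum_{i=0}^n\int_X\varphi\,
\omega_\varphi^i\wedge\omega^{n-i},\qquad
F_\nu(\varphi)=-E(\varphi)-\frac1\beta\log\int_Xe^{-\beta\varphi}\nu .$$
Put $a_i=V^{-1}\int_X(\varphi-\psi)\,\omega_\varphi^i\wedge\omega_\psi^{n-i}$.
Integration by parts gives the standard identities
$E(\varphi)-E(\psi)=\frac1{n+1}\sum_{i=0}^n a_i$ and
$$a_i-a_{i+1}=\frac1V\int_X\sqrt{-1}\,\partial(\varphi-\psi)\wedge
\dbar(\varphi-\psi)\wedge\omega_\varphi^i\wedge\omega_\psi^{n-1-i}\geq0 .$$
So $E$ is continuous in the uniform norm, and
\begin{align}
E(\varphi)&\leq E(\psi)+\int_X(\varphi-\psi)\,\MA(\psi),\label{tangent}\\
E(\varphi)&\leq-\frac{Q(\varphi)}{n+1}\qquad\text{if }\int_X\varphi\,\mu=0.
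\label{crude}
\end{align}
For \eqref{crude}, take $\psi=0$; then $a_0=0$ and
$a_i\leq a_1\leq-Q(\varphi)/n$ for $i\geq1$.

Let $\PP$ be the set of continuous $\omega$-psh functions with
$\int_X\varphi\,\mu=0$, with the uniform topology. Note that $F_\mu(0)=0$.

\begin{lemma}\label{locmin}
If $\lambda_1(\omega)>\beta>0$, there is $r>0$ such that $F_\mu(\varphi)>0$ for
all $\varphi\in\PP$ with $0<\|\varphi\|_{L^\infty}\leq r$.
\end{lemma}

\begin{proof}
Otherwise there are nonzero $\varphi_k\in\PP$ tending uniformly to $0$ with
$F_\mu(\varphi_k)\leq0$. Write $\varphi_k=t_kv_k$ with
$t_k=\|\varphi_k\|_{L^2(\mu)}$. Expanding the exponential, we get
\begin{equation}\label{lower}
E(\varphi_k)\geq-\frac1\beta\log\int_Xe^{-\beta\varphi_k}\mu
=-\Big(\frac\beta2+o(1)\Big)t_k^2 .
\end{equation}
By \eqref{crude}, the $v_k$ are bounded in $H^1$. A subsequence converges in
$L^2(\mu)$ to some $v\in H^1$ with $\int v\,\mu=0$ and $\int v^2\mu=1$.

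Fix a real $w\in C_c^\infty(X^\circ)$. For small $t$ the function $tw$ is
$\omega$-psh, and
$$\MA(tw)=\big(1+t\Delta w+O(t^2)\big)\mu,\qquad
E(tw)=t\int_Xw\,\mu-\frac{t^2}2Q(w)+O(t^3),$$
the first expansion being uniform on $X$. Thus \eqref{tangent} with $\psi=t_kw$
gives
$$E(\varphi_k)\leq t_k^2\Big(\int_Xv_k\,\Delta w\,\mu+\frac12Q(w)\Big)+O(t_k^3).$$
Compare this with \eqref{lower}, divide by $t_k^2$ and let $k\to\infty$. The
result is
$$2Q(v,w)-Q(w)\leq\beta .$$
Letting $w\to v$ in $H^1$ we obtain $Q(v)\leq\beta$, which contradicts
$\lambda_1(\omega)>\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{pert}}

Divide the $\nu_j$ by $V$, so that $\nu_j\to\nu_\infty:=\mu$ in $L^p$. For
$1\leq j\leq\infty$ and $\varphi\in\PP$, Theorem \ref{kol} provides a unique
$T_j\varphi\in\PP$ with
$$\MA(T_j\varphi)=\frac{e^{-\beta\varphi}\nu_j}{\int_Xe^{-\beta\varphi}\nu_j}.$$
We have $T_\infty0=0$, and we look for fixed points of $T_j$ near $0$.

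\medskip
\noindent\emph{Step 1. $T_j$ decreases $F_{\nu_j}$.} Let $\psi=T_j\varphi$. By
\eqref{tangent} and Jensen's inequality,
\begin{align*}
F_{\nu_j}(\varphi)-F_{\nu_j}(\psi)
&=E(\psi)-E(\varphi)+\frac1\beta\log\int_Xe^{\beta(\varphi-\psi)}\MA(\psi)\\
&\geq-\int_X(\varphi-\psi)\MA(\psi)
+\frac1\beta\log\int_Xe^{\beta(\varphi-\psi)}\MA(\psi)\ \geq\ 0 .
\end{align*}
Equality forces $\varphi-\psi$ to be constant almost everywhere, and hence
$\varphi=\psi$.

\medskip
\noindent\emph{Step 2. A compact set.} Let
$B=\{\varphi\in\PP\mid\|\varphi\|_{L^\infty}\leq r\}$, with $r$ as in Lemma
\ref{locmin}. The functions $u+\varphi$, $\varphi\in B$, are uniformly bounded
and $\omega_0$-psh, so every sequence in $B$ has a subsequence converging almost
everywhere. By dominated convergence, the densities of $\MA(T_j\varphi)$, for
$\varphi\in B$ and $1\leq j\leq\infty$, form a relatively compact subset of
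$L^p$. Theorem \ref{kol} now shows that
$$K=B\cap\overline{\textstyle\bigcup_{1\leq j\leq\infty}T_j(B)}$$
is a compact subset of $\PP$. It contains $0$.

\medskip
\noindent\emph{Step 3. The fixed point.} Let $\varphi_j$ minimize the continuous
function $F_{\nu_j}$ on $K$. Since $F_{\nu_j}\to F_\mu$ uniformly on $B$, every
limit point $\varphi$ of $(\varphi_j)$ has $F_\mu(\varphi)\leq F_\mu(0)=0$. So
$\varphi_j\to0$ by Lemma \ref{locmin}. Then $e^{-\beta\varphi_j}\nu_j\to\mu$ in
$L^p$, and $T_j\varphi_j\to0$ by Theorem \ref{kol}. For large $j$ we therefore
have $T_j\varphi_j\in K$, and so
$F_{\nu_j}(T_j\varphi_j)\geq F_{\nu_j}(\varphi_j)$. By Step 1,
$T_j\varphi_j=\varphi_j$. \qed

\subsection{The eigenvalue gap}

We now verify the hypothesis $\lambda_1>\beta$ in the two cases we need. In this
subsection $\Omega$ is chosen with $\Ric(\Omega)=\omega_0$.

Let $\nu\geq c\,\Omega$ be a smooth volume form of finite mass on $X^\circ$ with
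$\theta=\Ric(\nu)>0$. For real smooth $v\in L^2(\nu)$ we have
\begin{equation}\label{poinc}
\min_{a\in\mathbb R}\int_{X^\circ}(v-a)^2\nu\leq
\int_{X^\circ}|\partial v|^2_\theta\,\nu .
\end{equation}
Indeed, $X^\circ$ is compact or affine, so if the right side is finite we may
apply Theorem \ref{hor} to $\alpha=\dbar v$. The function $v-f$ is holomorphic
and square integrable, so it extends to $X$ and is constant. Taking $\nu=\mu$, we
recover the Lichnerowicz estimate:
\begin{equation}\label{lich}
\Ric(\omega)\geq b\,\omega\ \text{ on }X^\circ,\ b>0
\quad\Longrightarrow\quad\lambda_1(\omega)\geq b .
\end{equation}
This will suffice for smooth metrics. For conical solutions of \eqref{KE} we must
exclude equality.

If $\xi$ is a holomorphic vector field and $\nu$ is a volume form with local
density $\rho$, write $\dv_\nu\xi=\partial_i\xi^i+\xi(\log\rho)$. Then
\begin{equation}\label{div}
\partial_{\bar j}(\dv_\nu\xi)=-\Ric(\nu)_{i\bar j}\,\xi^i .
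\end{equation}

\begin{lemma}\label{nohol}
If $n\geq2$ and $D\in|-mK_X|$ is smooth, then every holomorphic vector field
$\xi$ on $X$ which is tangent to $D$ is zero.
\end{lemma}

\begin{proof}
The divisor $D$ is ample, hence connected. By adjunction it has a smooth volume
form $\sigma$ with $\Ric(\sigma)=(1-m)\omega_0|_D$. Let
$w=-\dv_\Omega\xi+\text{const}$, normalized by $\int_Dw\,\sigma=0$. By
\eqref{div}, $w_{\bar j}=(g_0)_{i\bar j}\xi^i$, and the function
$\dv_\sigma(\xi|_D)-(m-1)w$ is holomorphic on $D$. It has mean zero, so it
vanishes. Therefore
$$\int_D|\xi|^2_{\omega_0}\sigma=\int_D\xi(\bar w)\,\sigma
=-\int_D\bar w\,\dv_\sigma(\xi|_D)\,\sigma=-(m-1)\int_D|w|^2\sigma\leq0 .$$
So $\xi$ vanishes on $D$. Dividing by a defining section of $D$, we get an
element of
$$H^0(X,TX\otimes K_X^m)=H^0(X,\Lambda^{n-1}T^*X\otimes K_X^{m-1}).$$
For $m\geq2$ this space is zero by the Akizuki-Nakano theorem, which says that
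$H^q(X,\Lambda^pT^*X\otimes L^{-1})=0$ for $L$ ample and $p+q<n$. For $m=1$ it is
conjugate to $H^{n-1}(X,\mathcal O_X)$, which is zero by Kodaira vanishing.
\end{proof}

\begin{lemma}\label{gap}
If $n\geq2$, $\beta\in(0,1)$ and $\omega$ is a conical solution of \eqref{KE},
then $\lambda_1(\omega)>\beta$.
\end{lemma}

\begin{proof}
By \eqref{lich}, $\lambda_1\geq\beta$. Suppose that $\lambda_1=\beta$, and let
$v$ be a minimizer, so that $\Delta v=-\beta v$ on $X^\circ$. We show that
$\xi=g^{i\bar j}v_{\bar j}\,\partial_i$, which is not zero, contradicts Lemma
\ref{nohol}.

\medskip
\noindent\emph{Step 1. $\xi$ is holomorphic.} Fix a real
$\chi\in C_c^\infty(X^\circ)$. For small $t$ of either sign, \eqref{poinc}
applies to $\nu=e^{-t\chi}\mu$, for which $\theta=\beta\omega+t\ddbar\chi$. At
$t=0$ it is an equality, so the two sides have the same derivative there. In a
unitary frame this says
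\begin{equation}\label{var}
\int\chi v^2\mu=\frac1\beta\int\chi|\partial v|^2\mu
+\frac1{\beta^2}\int\chi_{i\bar j}v_{\bar i}v_j\,\mu .
\end{equation}
The Ricci identity gives
$v_{\bar i\bar ji}=(\Delta v)_{\bar j}+R_{k\bar j}v_{\bar k}=0$ on $X^\circ$.
Hence
$$(v_{\bar i}v_j)_{\bar ji}=(v_{\bar i\bar j}v_j-\beta vv_{\bar i})_i
=\sum_{i,j}|v_{\bar i\bar j}|^2-\beta|\partial v|^2+\beta^2v^2 .$$
After two integrations by parts, \eqref{var} becomes
$\int\chi\sum|v_{\bar i\bar j}|^2\mu=0$. Since $\chi$ is arbitrary, $\xi$ is
holomorphic on $X^\circ$. As $Q(v)<\infty$ and $\omega\geq c\,\omega_0$, it is
square integrable with respect to $\omega_0$, and so extends holomorphically to
$X$.

\medskip
\noindent\emph{Step 2. $\xi$ is tangent to $D$.} Let $s$ define $D$, and measure
it in the metric induced by $\Omega$ on $-mK_X$. Equation \eqref{KE} means that
\begin{equation}\label{MAeq}
\omega^n=Ce^{-\beta u}|s|^{-2\gamma}\Omega
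\end{equation}
for a constant $C>0$. Since $\dv_\mu\xi=\Delta v=-\beta v$, it follows that
$$\gamma\,\xi(\log|s|^2)=\beta v+\dv_\Omega\xi-\beta\,\xi(u)
\quad\text{on }X^\circ.$$
The right side is in $L^2(\Omega)$, because the bounded $\omega_0$-psh function
$u$ belongs to $W^{1,2}(X)$. Where $D=\{z_n=0\}$, the left side is
$\gamma\,\xi^n/z_n$ plus a smooth function. This is square integrable only if
$\xi^n$ vanishes on $D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We begin with non-existence.

\begin{proposition}\label{first}
If $n\geq2$, $\beta\in(0,1)$ and \eqref{KE} has a conical solution, then
$\beta<R(X)$.
\end{proposition}

\begin{proof}
Write the solution $\omega=\omega_0+\ddbar u$ as in \eqref{MAeq}, and set
$$\nu_\epsilon=Ce^{-\beta u}(|s|^2+\epsilon)^{-\gamma}\Omega .$$
By dominated convergence, $\nu_\epsilon\to\omega^n$ in $L^p$ for $1<p<1/\gamma$.
By Lemma \ref{gap} and Proposition \ref{pert}, for some $\epsilon>0$ there is a
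continuous $\omega_0$-psh function $\psi=u+\varphi$ such that
$\omega'=\omega_0+\ddbar\psi$ solves
$$(\omega')^n=c\,e^{-\beta\psi}(|s|^2+\epsilon)^{-\gamma}\Omega .$$
By Theorem \ref{reg}(1), $\omega'$ is a smooth K\"ahler metric. The elementary
inequality
$\ddbar\log(|s|^2+\epsilon)\geq-\frac{|s|^2}{|s|^2+\epsilon}\,m\omega_0$ gives
$$\Ric(\omega')=\beta\omega'+\gamma\big(m\omega_0+\ddbar\log(|s|^2+\epsilon)\big)
\geq\beta\omega'+\frac{(1-\beta)\epsilon}{|s|^2+\epsilon}\,\omega_0 .$$
As $X$ is compact, $\Ric(\omega')\geq(\beta+\delta)\omega'$ for some $\delta>0$.
\end{proof}

Part (1) follows. Indeed, $R(X)<1$ forces $n\geq2$, since $R(\mathbb P^1)=1$, so
Proposition \ref{first} excludes $\beta\in[R(X),1)$. A solution with $\beta=1$
would be a smooth K\"ahler-Einstein metric by Theorem \ref{reg}(1), and would
give $R(X)=1$.

The next proposition implies part (2), because for $\beta<R(X)$ a metric
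satisfying its hypothesis exists by the definition of $R(X)$.

\begin{proposition}\label{second}
Let $\beta\in(0,1)$, and let $\omega\in c_1(X)$ be a smooth K\"ahler metric with
$\Ric(\omega)>\beta\omega$. For all large $m$ there are a smooth $D_m\in|-mK_X|$
and a smooth conical solution $\omega+\ddbar\varphi_m$ of \eqref{KE} with
$D=D_m$. Moreover $\varphi_m\to0$ uniformly.
\end{proposition}

\begin{proof}
The form $\theta=(\Ric(\omega)-\beta\omega)/(1-\beta)$ is K\"ahler and lies in
$c_1(X)$. Let $h$ be a hermitian metric on $-K_X$ with curvature $\theta$. We
measure sections of $-mK_X$ by $h^m$, and put $\gamma_m=(1-\beta)/m$.

\medskip
\noindent\emph{Step 1. Choice of the divisor.} Let $(e_i)$ be an orthonormal basis
of $H^0(X,-mK_X)$ for the $L^2$-product given by $h^m$ and $\theta^n$, and let
$\rho_m=\sum|e_i|^2$. By Tian's theorem \cite{T90,Ze}, $m^{-n}\rho_m$ converges
uniformly to a positive constant. In particular $\rho_m^{\gamma_m}\to1$
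uniformly.

Let $S=\sum a_ie_i$, where the $a_i$ are independent standard complex Gaussians.
At each $x\in X$, the variable $|S(x)|^2/\rho_m(x)$ is exponential with mean one.
So
$$\mathbb E\,|S(x)|^{-2t}=\Gamma(1-t)\,\rho_m(x)^{-t},\qquad 0<t<1 .$$
For $t=\gamma_m$ and $t=2\gamma_m$ the right side tends to $1$ uniformly in $x$.
Expanding the square, we conclude that
$$\mathbb E\int_X\big(|S|^{-2\gamma_m}-1\big)^2\omega^n\longrightarrow0 .$$
For large $m$ the bundle $-mK_X$ is very ample, and by Bertini's theorem the
divisor of $S$ is almost surely smooth. We can therefore choose sections $s_m$
with smooth divisors $D_m$ such that $|s_m|^{-2\gamma_m}\to1$ in $L^2$.

\medskip
\noindent\emph{Step 2. Solving the equation.} By compactness,
$\Ric(\omega)\geq b\,\omega$ for some $b>\beta$, so $\lambda_1(\omega)>\beta$ by
\eqref{lich}. For large $m$, Proposition \ref{pert} gives continuous
$\omega$-psh functions $\varphi_m\to0$ with
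$$\omega_{\varphi_m}^n=c_me^{-\beta\varphi_m}|s_m|^{-2\gamma_m}\omega^n .$$
By Theorem \ref{reg}(2), $\omega_{\varphi_m}$ is a smooth conical metric. Finally,
the Poincar\'e-Lelong formula gives
\begin{align*}
\Ric(\omega_{\varphi_m})&=\Ric(\omega)+\beta\ddbar\varphi_m
+\gamma_m\big([D_m]-m\theta\big)\\
&=\beta\omega_{\varphi_m}+\gamma_m[D_m].\qedhere
\end{align*}
\end{proof}

\section{Discussions}

The global method yields information beyond Theorem \ref{main} which a local one
does not. The argument of \cite{SW} gives a Moser-Trudinger inequality, and shows
that in part (2) any smooth divisor of large enough degree may be used. We do not
reprove these statements, nor the other theorems of \cite{SW}.

On the other hand, the local method locates the solutions. By Proposition
\ref{second}, every smooth K\"ahler metric in $c_1(X)$ with
$\Ric(\omega)>\beta\omega$ is a limit, uniformly at the level of potentials, of
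conical K\"ahler-Einstein metrics with Einstein constant $\beta$. The proof of
Proposition \ref{first} gives the converse approximation when $n\geq2$.

\end{document}
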